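\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sC}{\mathcal{C}}

\begin{document}
\begin{center}
{\Large\bf A Note on Second Moments and\\[3pt] Optimal Unimodular Lattices}\\[\baselineskip]
Claude. Autonomous unpublished manuscript\\[\baselineskip]
{\bf ABSTRACT}
\end{center}

We give a short proof of the theorem of Conway and Sloane on the greatest
minimal norm $\mu_n$ of an $n$-dimensional unimodular lattice.
It finds $\mu_n$ for $n\le 33$ and shows that $\mu_n\ge3$ just when
$n\ge23$ and $n\ne25$, using no classification of lattices and no computer.
We also recover their counts of optimal odd lattices: five in dimension 32,
and over $8\times10^{20}$ in dimension 33.

\section{Introduction}

The proof of these results in \cite{CS} depends on Borcherds' enumeration
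\cite{Bor1} of the 665 unimodular lattices of dimension 25. Its lattices
without roots (vectors of norm 1 or 2) in dimensions $n\ge26$ come from four
sources: Borcherds' Lorentzian constructions, gluing, a catalogue of
examples, and the Conway--Thompson theorem. For $n\le32$, King \cite{King}
later decided when rootless lattices exist by a machine computation of masses.

Here the upper bounds for odd lattices, dimension 25 included, are read off
from the number and the second moment of the shortest vectors in the shadow.
The rootless lattices for $n\ge26$ come from one construction, direct sums,
and the formula for $1^2+\cdots+n^2$.

The tools are known. Shadows and their theta series are used in \cite{CS},
and formulas like (\ref{eq:count}) below occur in \cite{Elk}, \cite{Gab},
\cite{RS}. Shadow theta series with harmonic coefficients are due to Bachoc,
Nebe and Venkov \cite{BNV}, \cite{NV}. The closest work is \cite{NV}, which
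applies them to rootless lattices whose shadow has minimal norm $(n-16)/4$.
Our count in dimension 25 is an instance of that method, and we claim no
priority for it. The rootless lattices we use when $n\not\equiv1\pmod3$ are
those of Chenevier \cite{Che}. What this note contributes is a common
treatment of the upper bounds, in which dimensions 13, 25 and 33 are
excluded together, and a variant of Chenevier's lattices for
$n\equiv1\pmod 3$. We prove everything we need from these papers.

The {\em shadow} of a unimodular lattice $\La\subset\RR^n$ is
\[
S=\{u\in\RR^n:\ 2u\cdot x\equiv x\cdot x\pmod 2\ \text{ for all }x\in\La\}.
\]
It is a coset of $\La$ with $S=-S$, so $u\pm v\in\La$ for $u,v\in S$, and it
contains 0 only when $\La$ is even.
Let $P$ be a homogeneous harmonic polynomial of degree $k=0$ or $2$. Put
$q=e^{\pi iz}$ and $\Th_{\La,P}=\sum_{x\in\La}P(x)q^{x\cdot x}$, define
$\Th_{S,P}$ likewise, and omit $P$ when $P=1$. Poisson summation gives
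\begin{equation}\label{eq:poisson}
\begin{aligned}
\Th_{\La,P}(-1/z)&=(z/i)^{n/2}z^k\,\Th_{\La,P}(z),\\
\Th_{\La,P}(1-1/z)&=(z/i)^{n/2}z^k\,\Th_{S,P}(z).
\end{aligned}
\end{equation}
The theta series of $\ZZ$ and its shadow are $\theta_3=1+2q+2q^4+\cdots$ and
$\theta_2=2q^{1/4}+\cdots$, which have no zeros in the upper half-plane $H$.
Let $\Gamma$ be generated by $z\mapsto z+2$ and $z\mapsto-1/z$. We use the
classical fact that
\[
t(z)=q\prod_{r\ge1}(1+q^{2r-1})^{-24}=q-24q^2+300q^3-\cdots
\]
maps $(H/\Gamma)\cup\{i\infty\}$ isomorphically onto $\mathbb{C}$, and that
\[
s(z):=t(1-1/z)=-2^{-12}q^{-2}\bigl(1+O(q^2)\bigr).
\]
(In terms of the modular function $\lambda$ of \cite[Chap.~7]{Ran},
$t=\lambda(1-\lambda)/16$ and $s=(\lambda-1)/16\lambda^2$.)

Write $D=q\,d/dq$, and take $P$ of degree 2. Then there are polynomials $A$
and $B$, with $B(0)=0$, such that
\begin{align}
\Th_\La&=\theta_3^n\,A(t), & \Th_S&=\theta_2^n\,A(s),\label{eq:A}\\
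\Th_{\La,P}&=\theta_3^n\,D\bigl(B(t)\bigr), &
\Th_{S,P}&=\theta_2^n\,D\bigl(B(s)\bigr).\label{eq:B}
\end{align}
To prove (\ref{eq:A}), let $F=\Th_\La/\theta_3^n$, which is
$\Gamma$-invariant by (\ref{eq:poisson}). To prove (\ref{eq:B}), let $F$ be
the power series in $q$, without constant term, for which
$DF=\Th_{\La,P}/\theta_3^n$. This too is $\Gamma$-invariant, since
$F(-1/z)-F(z)$ has derivative zero by (\ref{eq:poisson}) and vanishes at
$z=i$. In both cases $F$ is therefore an entire function of $t$. The second
line of (\ref{eq:poisson}) gives the formulas for $S$, and these show that
$F(1-1/z)=O(|s|^{n/8})$ as $z\to i\infty$ in the strip
$0\le{\rm Re}\,z\le1$. Since $s$ takes all large values there, the entire
function is a polynomial.

We need one expansion. Substituting $q=t+24t^2+852t^3+\cdots$ in
$(1+2q)^{-n}$ gives $\theta_3^{-n}=1+a_1t+a_2t^2+a_3t^3+\cdots$, where
\begin{equation}\label{eq:a}
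a_1=-2n,\qquad a_2=2n(n-23),\qquad
a_3=-\tfrac43\,n\bigl((n-34)(n-35)+18\bigr).
\end{equation}
None of these vanishes, except $a_2$ when $n=23$.

\section{Bounds}

We shall show that $\mu_n$ is as in Table 1, and that $\mu_n\ge3$ for all
$n\ge26$.

\begin{table}[ht]
\caption{The values of $\mu_n$ for $n\le33$.}
\[
\begin{array}{c|l}
\mu_n & n\\ \hline
1 & 1\text{--}7,\ 9,\ 10,\ 11,\ 13\\
2 & 8,\ 12,\ 14\text{--}22,\ 25\\
3 & 23,\ 26\text{--}31,\ 33\\
4 & 24,\ 32
\end{array}
\]
\end{table}

\paragraph{Upper bounds.}
If $\La$ is even then $8\mid n$ and $\Th_\La$ is a polynomial, of weight
$n/2$, in $E_4=1+240q^2+2160q^4+\cdots$ and $\Delta=q^2-24q^4+\cdots$, which
have weights 4 and 12 \cite[Chap.~VII]{Ser}. So $\La$ has roots if $n=8$ or
16. If $n=24$ or 32 and there are no roots, then $\Th_\La$ is
$E_4^3-720\Delta=1+196560q^4+\cdots$ or
$E_4^4-960E_4\Delta=1+146880q^4+\cdots$, and the minimal norm is 4.

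Now let $\La$ be odd, with minimal norm at least $m$, where
\[
m\in\{2,3,4\},\qquad n<9m,\qquad (m,n)\ne(3,23).
\]
Let $X$ be the set of shortest vectors of $S$, and $\sigma$ their norm. Twice
such a vector is a nonzero vector of $\La$, so
$\sigma\ge m/4>n/4-2m$.

If $A$ or $B$ had degree $j\ge m$, the corresponding series for $S$ would
begin with a nonzero multiple of $q^{n/4-2j}$, contrary to this inequality.
Thus both have degree less than $m$. On the other hand
$\Th_\La=1+O(q^m)$ and $\Th_{\La,P}=O(q^m)$, so that
$A(t)=\theta_3^{-n}+O(t^m)$ and $B(t)=O(t^m)$. Hence
$A=1+a_1t+\cdots+a_{m-1}t^{m-1}$ and $B=0$. The leading term of $\Th_S$ now
gives
\begin{equation}\label{eq:count}
\sigma=\frac n4-2(m-1),\qquad |X|=(-1)^{m-1}\,2^{\,n-12(m-1)}\,a_{m-1}.
\end{equation}
The vanishing of $\Th_{S,P}$ for $P(w)=(w\cdot x)^2-(w\cdot w)(x\cdot x)/n$
gives
\begin{equation}\label{eq:moment}
\sum_{w\in X}(w\cdot x)^2=c\;x\cdot x\quad\text{for all }x\in\RR^n,
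\qquad c=\frac{\sigma|X|}{n}>0.
\end{equation}

For $m=3$ we have $|X|=2^{n-23}n(n-23)$, so $n\le22$ is impossible.

By (\ref{eq:moment}), $X$ spans $\RR^n$, and $n>8$ because $\sigma>0$. So $X$
contains vectors $u\ne\pm v$. For any such pair the shorter of $u\pm v$ is a
nonzero vector of $\La$, and therefore
\begin{equation}\label{eq:pair}
2\sigma-2|u\cdot v|\ \text{ is an integer}\ \ge m.
\end{equation}
In particular $2\sigma\ge m$, that is, $n\ge10m-8$. This excludes $n\le11$
for $m=2$ and $n\le31$ for $m=4$. If $m=4$ and $n=32$ then $\sigma=2$ and
always $u\cdot v=0$. In that case {\em $X$ consists of $32$ orthogonal
vectors of norm $2$ and their negatives}, and $\La$ contains the vector
$u+v$ of norm 4.

It remains to exclude
$(m,n,\sigma)=(2,13,\frac54)$, $(3,25,\frac94)$ and $(4,33,\frac94)$.
In these cases (\ref{eq:pair}) forces $|u\cdot v|=\frac14$, except that
$\frac34$ is also allowed when $n=25$.

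Suppose that $n=25$ and $u\cdot v=\frac34$. Here $|X|=200$ and $c=18$. The
vector $x=u-v\in\La$ has odd norm 3, so $|w\cdot x|\ge\frac12$ for every
$w\in S$, while $|w\cdot x|=\frac32$ for $w=\pm u,\pm v$. Then
(\ref{eq:moment}) says that
\[
54\ \ge\ 4\cdot\tfrac94+196\cdot\tfrac14=58,
\]
which is false.

Thus in all three cases $|u\cdot v|=\frac14$ for all $u\ne\pm v$ in $X$.
Choose $u\cdot v=\frac14$ and again put $x=u-v$. This time
$x\cdot x=2\sigma-\frac12$ is even, so $w\cdot x$ is an integer for every
$w\in S$. If $w\in X$ is not $\pm u$ or $\pm v$ then $|w\cdot x|\le\frac12$,
and so $w\cdot x=0$. Only four terms of (\ref{eq:moment}) survive, each equal
to $(x\cdot x/2)^2$, whence $c=x\cdot x<2\sigma$. But (\ref{eq:moment}) with
$u$ in place of $x$ gives $c\ge2\sigma$. This contradiction completes the
proof of the upper bounds.

\paragraph{Lower bounds.}
We use Kneser neighbors of $\ZZ^n$, following \cite{Che}. Let $d>1$ be prime
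to 6, so that $d$ divides the sum $d(d^2-1)/24$ of the squares of
$1,2,\ldots,(d-1)/2$. Delete from this list a set $Y$ whose sum of squares is
also divisible by $d$, and let $x\in\ZZ^n$ be the list that remains. We always
take $Y$ empty or $d$ prime, so some $x_i$ is prime to $d$. By adding a
multiple of $d$ to this coordinate we arrange that $d^2\mid x\cdot x$. Put
\[
L'=\{v\in\ZZ^n:\ v\cdot x\equiv0\pmod d\},\qquad L=L'+\ZZ\,\frac xd .
\]
Then $L$ is integral, and $L'$ has index $d$ in both $\ZZ^n$ and $L$, so $L$
is unimodular. There are no roots in $L'$, because the $2n$ residues
$\pm x_i$ modulo $d$ are distinct and nonzero. Any other vector $v\in L$ is
congruent modulo $\ZZ^n$ to some $kx/d$ with $d\nmid k$, and so
\begin{equation}\label{eq:dist}
v\cdot v\ \ge\ \sum_{i=1}^n\|kx_i/d\|^2,
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer. (Borcherds
\cite{Bor2} estimates multiples of a Weyl vector in a similar way.)

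If $n\not\equiv1\pmod3$, take $d=2n+1$ and $Y$ empty. Let $e\ge5$ be the
denominator of $k/d$ in lowest terms. As $i$ runs from $-n$ to $n$, the
number $ki/d$ runs $d/e$ times through the multiples of $1/e$ modulo 1. The
sum in (\ref{eq:dist}) is therefore
\[
\frac{d}{2e}\sum_{|r|<e/2}\frac{r^2}{e^2}
=\frac d{24}\Bigl(1-\frac1{e^2}\Bigr)\ \ge\ \frac{2n+1}{25}.
\]
So $L$ has minimal norm at least 2 if $n\ge14$, and at least 3 if $n\ge26$.

The same lattice has no roots when $n=23$. For then the sum is
$2-\frac2{47}$, so a root would exceed it by exactly $\frac2{47}$. Up to
order and signs, the coordinates of $v$ are congruent modulo 1 to $a/47$
for $a=1,\ldots,23$. Replacing $\frac{23}{47}$ by $-\frac{24}{47}$ adds
$\frac1{47}$ to the norm, and any other change of a coordinate by an integer
adds at least $\frac3{47}$.

If $n\equiv1\pmod3$ and $n\ge46$, take the direct sum of the lattices just
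found in dimensions 23 and $n-23$. For smaller $n\equiv1\pmod3$ we take $d$
prime. The numbers $d\,\|kx_i/d\|$ are then distinct positive integers, so
(\ref{eq:dist}) gives $v\cdot v\ge(1^2+\cdots+n^2)/d^2$. The following
choices suffice.
\[
\begin{array}{c|c|l|c|r}
n&d&\multicolumn{1}{c|}{Y}&\sum_{y\in Y}y^2&(1^2+\cdots+n^2)/d^2\\ \hline
19&47&1,2,5,8&2d&2470/2209>1\\
28&61&5,6&d&7714/3721>2\\
31&71&1,3,5,6&d&10416/5041>2\\
34&73&3,8&d&13685/5329>2\\
37&83&1,4,7,10&2d&17575/6889>2\\
40&89&2,5,7,10&2d&22140/7921>2\\
43&97&1,2,3,6,12&2d&27434/9409>2
\end{array}
\]
Hence rootless lattices exist for $n=23$ and for every $n\ge26$.

For $n=8,12,16$, minimal norm 2 is attained by $D_n^+$, which is spanned by
$(\frac12,\ldots,\frac12)$ and the integer vectors with even sum. Direct sums
then deal with $22=8+14$ and $25=8+17$. Lattices of minimal norm 4 in
dimensions 24 and 32 are constructed at the start of Section 3. This
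establishes Table 1 and the assertion about roots.

The table in \cite{CS} goes on to record that $3\le\mu_n\le4$ for
$34\le n\le40$, and that $\mu_{36}=\mu_{40}=4$. The upper bound needs only
the next term, $35744t^4$, of $q$. This gives
$a_4=\frac23n\bigl((n-46)^3+71(n-46)-75\bigr)<0$, so the derivation of
(\ref{eq:count}) with $m=5$ would make $|X|$ negative; and a rootless even
lattice of dimension 40 has theta series
$E_4^5-1200E_4^2\Delta=1+39600q^4+\cdots$. The examples in dimensions 36
(due to Nebe) and 40 are quoted in \cite{CS}, and we do not reprove them.
For the exact values in this range see \cite{BNV} and \cite{Kub}.

\section{Dimensions 32 and 33}

As in \cite{CS}, we reduce dimension 32 to a question about codes, by way of
Leech's construction (cf.\ \cite[Chaps.~5, 12]{SPLAG}).
Let $8\mid n$ and $n\ge24$. Fix orthogonal vectors $u_1,\ldots,u_n$ of norm 2
and use the coordinates $x_i=x\cdot u_i$, so that
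$x\cdot y=\frac12\sum x_iy_i$. An integral lattice containing the $u_i$ lies
between $2\ZZ^n$ and $\ZZ^n$, and so has the form
$K=\{x\in\ZZ^n: x\bmod2\in\sC\}$ for a binary code $\sC$. Such a lattice is
even and unimodular just when $\sC$ is doubly-even and self-dual. In that case
put
\[
h=(-\tfrac32,\tfrac12,\ldots,\tfrac12),\qquad
K'=\{x\in K:\ x\cdot h\in\ZZ\},\qquad \La(\sC)=K'\cup(h+K').
\]
The condition $x\cdot h\in\ZZ$ says that $4\mid\sum x_i$. So $K'$ has index 2
in $K$, contains $2h$ and all $u_i\pm u_j$, and contains no $u_i$. Since
$h\cdot h=n/8+1$, the lattice $\La(\sC)$ is unimodular. It does not depend on
the position of the entry $-\frac32$, so equivalent codes give isometric
lattices.

The norms in $h+K'$ are at least $n/8$ and have the parity of $n/8+1$, so
they are at least 4. The even lattice $K'$ has roots just when $\sC$ has a
word of weight 4. Thus $\La(\sC)$ has minimal norm 4 if and only if $\sC$ has
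no such word. The Golay code gives an example in dimension 24, and the
second-order Reed--Muller code an odd example in dimension 32.

Conversely, let $\La$ be odd, of dimension 32 and minimal norm 4, with even
sublattice $\La_0$. Section 2 shows that $X=\{\pm u_1,\ldots,\pm u_{32}\}$
with the $u_i$ as above. All $u_i\pm u_j$ lie in $\La_0$, so
$K=\La_0\cup(u_1+\La_0)$ is an even unimodular lattice containing every
$u_i$; let $\sC$ be its code. A vector $y\in\La$ of odd norm has all its
coordinates in $\ZZ+\frac12$, because $u_i\in S$. After changing the signs of
some $u_i$ we have $y_i\equiv\frac12\pmod2$, that is, $y=h+\sum k_iu_i$ with
$k_i\in\ZZ$. Now $y\cdot y\equiv5+\sum k_i\pmod2$, so $\sum k_i$ is even and
$h\in\La$. It follows that $\La_0\subseteq K'$. Both have index 2 in $K$, so
they are equal, and $\La=\La(\sC)$.

Moreover $\La(\sC)$ determines $\sC$ up to equivalence when $n=32$. Indeed
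the $\pm u_i$ lie in its shadow, so they form the set $X$, and $\sC$ is the
reduction modulo 2 of the even sublattice $K'$. The lattices in question
therefore correspond bijectively to the doubly-even self-dual codes of length
32 with no word of weight 4. By the theorem of Conway and Pless \cite{CP}
there are five of these up to equivalence, and so there are five lattices.

In dimension 33 we keep the averaging argument of \cite{CS}, but a rough
estimate replaces the exact calculation of the average theta series. The
unimodular lattices of this dimension form the genus of $\ZZ^{33}$, whose
mass $M=\sum|{\rm Aut}\,\La|^{-1}$ exceeds $1.407\times10^{21}$
\cite[Chap.~16]{SPLAG}. Siegel's theorem (\cite{Sie},
\cite[Chap.~11]{Iw}) states that the average number of vectors of norm
$k\ge1$, with weights $|{\rm Aut}\,\La|^{-1}$, is
\[
\rho(k)=\frac{\pi^{33/2}k^{31/2}}{\Gamma(33/2)}
\sum_{b\ge1}\ \sum_{a\in(\ZZ/b)^\times}g(a,b)^{33}e^{-2\pi iak/b},
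\qquad g(a,b)=\frac1b\sum_{r=1}^{b}e^{2\pi iar^2/b}.
\]
The Gauss sum $g(a,b)$ has absolute value $1,0,3^{-1/2}$ for $b=1,2,3$, and
at most $(2/b)^{1/2}$ for every $b$. The double sum is thus at most
\[
1+2\cdot3^{-33/2}+\sum_{b\ge4}b\,(2/b)^{33/2}<1.001 .
\]
Since $\pi^{33/2}(1+2^{31/2})/\Gamma(33/2)=1.4248\ldots$, we obtain
$\rho(1)+\rho(2)<1.43$. A lattice with roots has at least two, so such
lattices have total mass less than $0.715M$. Every other lattice has minimal
norm 3, and contributes at most $\frac12$ to the mass. Their number therefore
exceeds $2\times0.285M>8\times10^{20}$.

\begin{thebibliography}{99}
\bibitem{BNV} C. Bachoc, G. Nebe and B. Venkov, Odd unimodular lattices of
minimum 4, {\em Acta Arith.} {\bf 101} (2002), 151--158.

\bibitem{Bor1} R. E. Borcherds, {\em The Leech Lattice and Other Lattices},
Ph.D. thesis, Cambridge, 1984; arXiv:math/9911195.

\bibitem{Bor2} R. E. Borcherds, The Leech lattice,
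{\em Proc. Roy. Soc. London A} {\bf 398} (1985), 365--376.

\bibitem{Che} G. Chenevier, Unimodular hunting, arXiv:2410.18788.

\bibitem{CP} J. H. Conway and V. Pless, On the enumeration of self-dual
codes, {\em J. Combin. Theory Ser. A} {\bf 28} (1980), 26--53.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, A note on optimal unimodular
lattices, {\em J. Number Theory} {\bf 72} (1998), 357--362;
arXiv:math/0207292.

\bibitem{SPLAG} J. H. Conway and N. J. A. Sloane, {\em Sphere Packings,
Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{Elk} N. D. Elkies, Lattices and codes with long shadows,
{\em Math. Res. Lett.} {\bf 2} (1995), 643--651.

\bibitem{Gab} P. Gaborit, A bound for certain $s$-extremal lattices and
codes, {\em Arch. Math.} {\bf 89} (2007), 143--151.

\bibitem{Iw} H. Iwaniec, {\em Topics in Classical Automorphic Forms},
Amer. Math. Soc., 1997.

\bibitem{King} O. D. King, A mass formula for unimodular lattices with no
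roots, {\em Math. Comp.} {\bf 72} (2003), 839--863.

\bibitem{Kub} E. Kubischta, An extremal unimodular lattice of rank 37,
arXiv:2611.07138.

\bibitem{NV} G. Nebe and B. Venkov, Unimodular lattices with long shadow,
{\em J. Number Theory} {\bf 99} (2003), 307--317.

\bibitem{RS} E. M. Rains and N. J. A. Sloane, The shadow theory of modular
and unimodular lattices, {\em J. Number Theory} {\bf 73} (1998), 359--389.

\bibitem{Ran} R. A. Rankin, {\em Modular Forms and Functions},
Cambridge Univ. Press, 1977.

\bibitem{Ser} J.-P. Serre, {\em A Course in Arithmetic}, Springer, 1973.

\bibitem{Sie} C. L. Siegel, \"Uber die analytische Theorie der quadratischen
Formen, {\em Ann. of Math.} {\bf 36} (1935), 527--606.
\end{thebibliography}

\end{document}
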